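\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{subsection}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
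\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Monodromy of pure sheaves on log curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weight-monodromy conjecture for log curves with coefficients in a pure lisse sheaf pulled back from a smooth variety of positive characteristic.
The curve need not be smoothable inside the variety, and the sheaf need not be of geometric origin.
We prove that the Laplacian of the dual graph with these coefficients becomes invertible after adding any nonzero nonnegative rational potential.
As a consequence, the conjecture holds as soon as one component of the curve has no more invariants than the ambient variety.
In general, its failure is bounded by the rank $r$ of the sheaf.
For a curve over a $p$-adic field and coefficients of good reduction, the conjecture holds for all but at most $2r$ twists by irreducible Artin representations.
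\end{abstract}

\maketitle

\section{Introduction}

One motivation for the $\A^1$-homotopy theory of log schemes \cite{logA1} is the study of degenerations in positive and mixed characteristic.
A degeneration yields a motive over the standard log point \cite{lognearby}, and its cohomology carries a monodromy operator $N$.
The main open question about $N$ is the weight-monodromy conjecture: over a finite field, $N^i$ should identify the parts of weights $n+i$ and $n-i$ in degree $n$.
Kato conjectured this for all projective semistable log varieties, whether or not they can be smoothed, see \cite{Nakk}.

\

Deligne \cite[Th\'eor\`eme 1.8.4]{Weil2} proved the conjecture for families over a curve of characteristic $p$.
In mixed characteristic, it is known for surfaces \cite{RZ}, for complete intersections in toric varieties \cite{Scholze}, and for hyper-K\"ahler varieties \cite{IZ}, among other cases.
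Hansen and Zavyalov \cite{HZ} proved a local version for nearby cycles.
Their method and Scholze's pass to characteristic $p$ by tilting, so both start from a smoothing.
Without a smoothing, the standard approach uses positivity of intersection forms, which in characteristic $p$ comes from the standard conjectures, see \cite{Saito}.

\

The purpose of this paper is to obtain a substitute for this positivity for curves with coefficients.
Let $B$ be a smooth connected variety over $\ol{\F}_p$, let $\cA$ be a pure lisse sheaf of rank $r$ on $B$, and let $C$ be a semistable log curve with a morphism $\ul{C}\to B$.
The operator $N$ on the first log cohomology group of $C$ with coefficients in $\cA$ is governed by a Laplacian $\Delta$ on $\bigoplus_v H^0(C_v,\cA)$, where $C_v$ runs over the components of $\ul{C}$.
Our results are as follows.
\begin{itemize}
\item The operator $\Delta+\mu$ is invertible for every nonzero function $\mu$ from the set of components to $\Q_{\geq 0}$.
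In particular, an element of $\ker\Delta$ that vanishes on one component is zero.
See Theorem \ref{main}.
\item For every $v$, the kernel and the cokernel of $N$ on the weight graded pieces have dimension at most
\[
h^0(C_v,\cA)-h^0(B,\cA).
\]
Hence the weight-monodromy conjecture holds if this number is zero for a single $v$, whatever the other components and the log structure are.
See Theorem \ref{logcurve}.
\item Let $X$ be a curve over a $p$-adic field with a pure coefficient sheaf of rank $r$ and of good reduction.
Twist the coefficients by the irreducible Artin representations of the geometric function field of $X$, allowing arbitrary ramification.
The dimensions of the representations for which the conjecture fails add up to at most $2r$.
See Corollary \ref{twists}.
\end{itemize}
We assume neither that $\ul{C}\to B$ deforms to a morphism from a smooth curve nor that $\cA$ comes from geometry.

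\

These results fall short of the full conjecture, even for curves with coefficients.
That would require the description of $\ker \Delta$ in the limiting case $\mu=0$, see Remark \ref{remaining}.

\

Over the complex numbers, the first result follows from the maximum principle and the existence of a positive metric on $\cA$.
We have no such metric, and we argue as follows.
The decomposition theorem \cite{BBD} shows that the intersection form with coefficients on a contractible curve in a surface is nondegenerate.
This reading of the theorem is due to de Cataldo and Migliorini \cite{dCM}.
It gives invertibility for large potentials only, because one has to blow up many times before the form can be computed.
We then take a tensor product of $n$ independent translates of the sheaf.
A forbidden eigenvalue grows exponentially in $n$, while the number of blow-ups grows linearly.
The use of tensor powers to remove a constant goes back to Rankin and Deligne \cite{Weil2}.
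The idea of extracting an inequality from a family of nondegeneracy statements appears in the work of Fulton and Lazarsfeld \cite{FL}.

\subsection*{Notation and conventions}
We fix distinct primes $p$ and $\ell$.
Varieties are quasi-projective over $k:=\ol{\F}_p$ unless otherwise stated.
A \emph{pure sheaf} on a variety is a lisse $\Ql$-sheaf that descends to a punctually pure lisse sheaf on a model over a finite field.
A pure sheaf on a smooth variety is semisimple by \cite[Th\'eor\`eme 3.4.1(iii)]{Weil2}.
We omit pullbacks from the coefficients of cohomology groups.

\

\begin{tabular}{l|l}
$h^0(X,\cA)$ & the dimension of $H^0(X,\cA)$
\\
$\cA^\vee$ & the dual of a lisse sheaf $\cA$
\\
$k\{s\}$, $k\{s,t\}$ & the henselizations of $k[s]$ and $k[s,t]$ at the origin
\\
$\ul{C}$ & the underlying scheme of a log scheme $C$
\end{tabular}

\section{Intersection forms with coefficients}

In \S \ref{projectors}, we discuss the projector onto the invariants of a pure sheaf on a curve.
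In \S \ref{splitting}, we show that blow-ups make a sheaf on a surface constant in the direction normal to a given curve.
This allows us to compute the intersection form in \S \ref{definite}.

\subsection{Canonical projectors}
\label{projectors}

\begin{df}
Let $\cL$ be a pure sheaf on a smooth connected curve $T$, and let $z\in T(k)$.
By semisimplicity, there is a unique $\pi_1(T,z)$-equivariant retraction
\[
e_z\colon \cL_z\to H^0(T,\cL).
\]
We call it the \emph{canonical projector}, and we also regard it as an endomorphism of $\cL_z$.
It identifies the coinvariants with the invariants, and it does not change when we shrink $T$ around $z$.
\end{df}

\begin{rmk}
\label{covers}
Let $g\colon T'\to T$ be a finite morphism of smooth connected curves.
\begin{enumerate}
\item If $g$ is totally ramified at some point, then it factors through no nontrivial connected \'etale cover of $T$.
Hence $\pi_1(T')\to\pi_1(T)$ is surjective, and $g^*$ changes neither the invariants nor the canonical projectors.
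\item Suppose that $g$ is \'etale and $\cL'$ is a pure sheaf on $T'$.
Then the canonical projector of $g_*\cL'$ at $z$ is
\[
(x_y)_{y\in g^{-1}(z)}\mapsto \frac{1}{\deg g}\sum_y e_y(x_y)\in H^0(T',\cL').
\]
Indeed, this map is $\pi_1(T,z)$-invariant and is the identity on the invariants.
\end{enumerate}
\end{rmk}

For $a\in k^\times$, let $a^*$ denote the pullback along the multiplication by $a$ on $\A^1$.

\begin{lem}
\label{independent}
Let $\cL$ be a pure sheaf on an open neighborhood of $0$ in $\A^1$, with canonical projector $e$ at $0$.
For every $n\geq 1$, there exist $a_1,\ldots,a_n\in k^\times$ such that the canonical projector of $a_1^*\cL\otimes\cdots\otimes a_n^*\cL$ at $0$ is $e^{\otimes n}$.
\end{lem}
\begin{proof}
Let $\cN$ be a nontrivial irreducible summand of $\cL$.
We claim that the group $H$ of those $a\in k^\times$ for which $a^*\cN$ and $\cN$ are generically isomorphic is finite.
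If $\cN$ is ramified at some point of $\G_m$, then $H$ preserves a nonempty finite subset of $k^\times$, so $H$ is finite.
Otherwise, $\cN$ extends to a nontrivial lisse sheaf on $\A^1$, so its Swan conductor $c$ at $\infty$ is positive.
Every $a\in H$ has a finite order $m$ prime to $p$.
Since $\cN$ is irreducible, it descends along the cyclic cover $\G_m\to \G_m$ of degree $m$.
Hence $m$ divides $c$, which proves the claim.

We proceed by induction on $n$.
Let $\cM$ be the tensor product of the first $n-1$ factors.
By the claim, we can choose $a_n$ so that $a_n^*\cN$ is not generically isomorphic to a summand of $\cM^\vee$ for any $\cN$ as above.
The invariants of $\cM\otimes a_n^*\cL$ are then the tensor product of the invariants of the two factors.
Thus $e^{\otimes n}$ is an equivariant retraction onto the invariants.
\end{proof}

\subsection{Splitting along a curve}
\label{splitting}

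Throughout this subsection, $E$ is a strict normal crossing divisor on a smooth surface $P$.

\begin{df}
A \emph{pure sheaf near $E$} consists of
\begin{itemize}
\item an \'etale morphism of varieties $S\to P$,
\item a $P$-morphism $\iota\colon E^\circ\to S$, where $E^\circ$ is a dense open subscheme of $E$ containing all the nodes of $E$,
\item a pure sheaf $\cG$ on $S$.
\end{itemize}
Tensor products of such objects are formed using fiber products over $P$.

Let $x$ be a smooth point of $E$, and let $(s,t)$ be local coordinates at $x$ with $E=\{t=0\}$.
We say that $\cG$ is \emph{split at $x$ with respect to $s$} if the following conditions hold.
\begin{enumerate}
\item[(i)] The restriction of $\iota$ to $\Spec k\{s\}[1/s]$ extends to a $P$-morphism
\[
\Spec k\{s,t\}[1/s]\to S.
\]
\item[(ii)] The pullback of $\cG$ along this morphism is the pullback of a lisse sheaf on $\Spec k\{s\}[1/s]$.
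\end{enumerate}
\end{df}

These conditions hold at every smooth point of $E^\circ$.
For a fixed $s$, they are stable under tensor products.

To \emph{blow up $m$ times along $E$ at $x$} means to blow up $x$, then the point above $x$ on the strict transform of $E$, and so on, $m$ times in all.
We identify $E$ with its strict transform.
The new local coordinates at $x$ are $(s,t/s^m)$.

The next lemma is a variant of Krasner's lemma.

\begin{lem}
\label{krasner}
With the above notation, for all sufficiently large $m$, the sheaf $\cG$ becomes split at $x$ with respect to $s$ after blowing up $m$ times along $E$ at $x$.
\end{lem}
\begin{proof}
We set $O:=k\{s\}$, $R:=k\{s,t\}$, and $R_m:=k\{s,u\}$, where $t=s^mu$.

We first treat (i).
Near the image of $\Spec O[1/s]$, the morphism $S\to P$ is standard \'etale.
After clearing denominators and rescaling the variable by a power of $s$, we obtain $\Phi,g\in R[y]$ and $y_0\in O$ with the following properties.
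Every root of $\Phi$ in an $R$-algebra at which $g$ is invertible defines a point of $S$.
Moreover, $\iota$ corresponds to $y_0$, the element $\Phi(y_0)$ is divisible by $t$, and $\Phi'(y_0)$ and $g(y_0)$ are not divisible by $t$.

Let $c$ and $c'$ be the $s$-adic valuations of $\Phi'(y_0)$ and $g(y_0)$ modulo $t$.
Assume $m>2c+c'$.
In $R_m$, these two elements are $s^c$ and $s^{c'}$ up to units, while $\Phi(y_0)\in s^muR_m$.
Newton's lemma gives a root $y\in y_0+s^{m-c}uR_m$ of $\Phi$, and $g(y)$ is $s^{c'}$ up to a unit.
This proves (i).

For (ii), choose a lattice in $\cG$.
Let $S_1\to S$ be a finite \'etale cover that trivializes its reduction modulo the maximal ideal.
There is a finite separable extension of $O[1/s]$, with valuation ring $O'\simeq k\{s'\}$, over which $\iota$ lifts to $S_1$.
Apply the previous argument to $S_1$ and $R\otimes_O O'$.
For large $m$, we obtain a lift of
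\[
U:=\Spec (R_m\otimes_O O')[1/s]\to S
\]
to $S_1$.
Hence the monodromy group of $\cG$ on $U$ is a pro-$\ell$ group.
By Abhyankar's lemma, $\cG$ becomes trivial after adjoining all the $\ell$-power roots of $s'$.
In particular, it is trivial on $\Spec(R_m\otimes_O L)$, where $L$ is a separable closure of $O[1/s]$.
This is a connected pro-\'etale Galois cover of $\Spec R_m[1/s]$ with group $\mathrm{Gal}(L/O[1/s])$, so (ii) follows.
\end{proof}

\subsection{Negative definite curves}
\label{definite}

Let $P$ be a smooth projective surface, and let $E$ be a connected strict normal crossing divisor on $P$ with components $E_i$.
For a pure sheaf $\cG$ near $E$, we set $I_i:=H^0(E_i\cap E^\circ,\cG)$.
We define an endomorphism $Q$ of $\bigoplus_i I_i$ by
\begin{equation}
\label{Q}
(Qx)_i:=(E_i^2)\,x_i+\sum_{j\neq i}\ \sum_{z\in E_i\cap E_j}e_{i,z}(x_j(z)),
\end{equation}
where $e_{i,z}$ is the canonical projector on $E_i\cap E^\circ$ at $z$.

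\begin{prop}
\label{nondegenerate}
Assume that the matrix $(E_i\cdot E_j)$ is negative definite and that $\cG$ is split at every point of $E-E^\circ$.
Then $Q$ is bijective.
\end{prop}
\begin{proof}
(I) \emph{Passage to a cover of $P$}.
We may replace $S$ by its connected component containing $\iota(E^\circ)$.
Let $\ol{S}$ be the normalization of $P$ in $S$.
It contains $S$ as an open subscheme, and $\iota$ extends to $E\to \ol{S}$.

At a point of $E-E^\circ$, the morphism in (i) extends to $\Spec k\{s,t\}\to \ol{S}$, because $\ol{S}$ is finite over $P$.
Since $\ol{S}$ is normal, this identifies $\Spec k\{s,t\}$ with a connected component of the base change of $\ol{S}$.
Hence $\ol{S}\to P$ is \'etale along $\iota(E)$.
Resolve the singularities of $\ol{S}$, which lie outside $S\cup\iota(E)$, and replace $P$ by the resulting surface.
This does not change the intersection matrix of $E$.
Thus we may assume that $S\to P$ is an open immersion $j$.

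(II) \emph{Identification of $Q$}.
We set $\cF:=j_{!*}(\cG[2])[-2]$.
Near $E^\circ$, this is a lisse sheaf.
At the other points of $E$, it is locally the pullback, along a smooth retraction onto $E$, of the middle extension sheaf of $\iota^*\cG$.
Hence $\cF$ is a sheaf near $E$, and
\[
H^2(E,\cF(1))\simeq \bigoplus_i H^2(E_i,\cF(1))\simeq\bigoplus_i I_i.
\]
Here, $H^2(E_i,\cF(1))$ is the space of coinvariants, which we identify with $I_i$ by the canonical projector.
Duality and the same computation for $\cG^\vee$ give
\[
H^2_E(P,\cF(1))\simeq \bigoplus_i H^2_{E_i}(P,\cF(1)).
\]
By the local description of $\cF$ and relative purity, the cup product with the cycle class of $E_i$ identifies $I_i=H^0(E_i,\cF)$ with $H^2_{E_i}(P,\cF(1))$.
The cycle class of $E_i$ restricts to a class of degree $E_i^2$ on $E_i$, and to the sum of the classes of the points of $E_i\cap E_j$ on $E_j$.
Therefore the natural map
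\begin{equation}
\label{form}
H^2_E(P,\cF(1))\to H^2(E,\cF(1))
\end{equation}
is $Q$.

(III) \emph{Contraction}.
Since $k=\ol{\F}_p$, Artin's theorem \cite[Theorem 2.9]{Artin} gives a morphism $\rho\colon P\to P'$ onto a normal projective surface that contracts $E$ to a point and is an isomorphism elsewhere.
Let $i$ be the inclusion of this point.
We have $H^q(E,\cF)=0$ for $q>2$, and the same holds for $\cG^\vee$.
Hence $\cM:=R\rho_*\cF[2]$ is perverse.
It is pure by \cite[Corollaire 5.3.2]{BBD} and \cite[Proposition 6.2.6]{Weil2}, so it is semisimple by \cite[Th\'eor\`eme 5.3.8]{BBD}.

For a simple perverse sheaf supported at the point, the map $H^0i^!\to H^0i^*$ is bijective.
For any other simple perverse sheaf, both sides vanish.
Hence $H^0i^!\cM\to H^0i^*\cM$ is bijective.
Up to a twist, this map is \eqref{form}.
\end{proof}

\section{Laplacians with pure coefficients}

Throughout this section, we fix a pure sheaf $\cA$ on a smooth variety $B$.
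The main step is carried out in \S \ref{two}, where we treat two rational curves meeting at a point.
In \S \ref{line} and \S \ref{networks}, we reduce an arbitrary configuration of curves to this case.

\subsection{Two rational curves}
\label{two}

\begin{prop}
\label{angle}
Let $T$ be an open neighborhood of $0$ in $\A^1$, and let $\varphi_1,\varphi_2\colon T\to B$ be morphisms with $\varphi_1(0)=\varphi_2(0)=z$.
Let $e_i\in \mathrm{End}(\cA_z)$ be the canonical projector of $\varphi_i^*\cA$ at $0$.
Then no rational number $\lambda>1$ is an eigenvalue of $e_1e_2$.
\end{prop}
\begin{proof}
Assume that $e_1e_2w=\lambda w$ with $w\neq 0$.
Then $e_1w=w$.

(I) \emph{A surface through the two curves}.
Choose an \'etale morphism $y\colon U\to \A^d$ on an open neighborhood $U$ of $z$ with $y(z)=0$.
Shrink $T$ so that $\varphi_i(T)\subset U$.
We set
\[
S:=(T\times T)\times_{\A^d}U,
\]
where $T\times T\to \A^d$ is given by $(s,t)\mapsto y\varphi_1(s)+y\varphi_2(t)$.
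Then $S$ is \'etale over $\P^1\times\P^1$.
Consider the axes $T_1:=\P^1\times\{0\}$ and $T_2:=\{0\}\times \P^1$.
The morphisms $\varphi_1$ and $\varphi_2$ define a section of $S$ over an open neighborhood of the origin in $T_1\cup T_2$.
Hence the pullback $\cG$ of $\cA$ to $S$ is a pure sheaf near $T_1\cup T_2$.

Let $\Sigma$ be the finite set of points of $T_1\cup T_2$ where the section is not defined.
By Lemma \ref{krasner}, there is an integer $M$ such that $\cG$ becomes split after blowing up $M$ times along the axes at each point of $\Sigma$.
Here and below, the splitting is taken with respect to a local coordinate pulled back from the axis by the projection.

(II) \emph{Tensor products}.
Let $n\geq 1$.
Apply Lemma \ref{independent} to $\varphi_1^*\cA$ and $\varphi_2^*\cA$ to obtain $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$.
Let $\tau_j$ be the automorphism $(s,t)\mapsto (a_js,b_jt)$ of $\P^1\times\P^1$, and set
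\[
\cG_n:=\tau_1^*\cG\otimes\cdots\otimes\tau_n^*\cG.
\]
This is a pure sheaf near $T_1\cup T_2$.
Its stalk at the origin is $\cA_z^{\otimes n}$, and its canonical projector along $T_i$ is $e_i^{\otimes n}$.

Blow up $M$ times along the axes at each point of $\bigcup_j\tau_j^{-1}(\Sigma)$.
The automorphisms $\tau_j$ preserve the axes and the two projections.
Hence every factor of $\cG_n$ is now split at all these points, and so is $\cG_n$.
On the new surface, we have
\[
T_i^2=-m_i,\qquad 0\leq m_i\leq cn,
\]
where $c:=M\lvert\Sigma\rvert$ is independent of $n$.

We now fix $n$ such that $\lambda^n>(cn+1)^2$, and we set
\[
\alpha_1:=\lambda^n/(cn+1),\qquad \alpha_2:=cn+1.
\]
These are rational numbers with $\alpha_i>m_i$ and $\alpha_1\alpha_2=\lambda^n$.
Write $\alpha_i=m_i+r_i/m$ with integers $r_i\geq 1$ and $m\geq 2$.

(III) \emph{Adjusting the self-intersections}.
Choose $r_i$ points of $T_i$, different from the origin, at which the section is defined.
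Blow up each such point $x$, then a general point of the exceptional curve, then a general point of the new exceptional curve, and so on, $m$ times in all.
We obtain a chain $F_{x,1},\ldots,F_{x,m}$, where $F_{x,1}$ meets $T_i$ and $F_{x,j}^2=-2$ for $j<m$.
Now $T_i^2=-m_i-r_i$.

Let $E$ be the union of $T_1$, $T_2$, and all the $F_{x,j}$ with $j<m$.
The pullback of $\cG_n$ is a pure sheaf near $E$.
It is constant on each chain, and it is split at the points where the section is not defined.

The chains are negative definite.
The orthogonal projection of $T_i$ away from the chains is
\[
T_i':=T_i+\sum_{x}\sum_{j<m}(1-j/m)F_{x,j},
\]
where $x$ runs over the points chosen on $T_i$.
We have
\[
(T_i')^2=-m_i-r_i+r_i(1-1/m)=-\alpha_i,\qquad T_1'\cdot T_2'=1.
\]
Since $\alpha_1\alpha_2>1$, the divisor $E$ is negative definite.

(IV) \emph{An element of the kernel}.
Consider the invariant sections
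\[
x_1:=w^{\otimes n}\ \text{ on }T_1,
\qquad
x_2:=\alpha_2^{-1}(e_2w)^{\otimes n}\ \text{ on }T_2.
\]
On $F_{x,j}$ with $x\in T_i$, take the constant section $(1-j/m)x_i(x)$.
Apply the operator $Q$ of \eqref{Q} to this nonzero family.
The result vanishes on the chains, because $1-j/m$ is an affine function of $j$ with values $1$ at $j=0$ and $0$ at $j=m$.
On $T_1$ and $T_2$, the result is
\begin{align*}
-\alpha_1x_1+e_1^{\otimes n}x_2&=(-\alpha_1+\lambda^n/\alpha_2)\,x_1=0,
\\
-\alpha_2x_2+e_2^{\otimes n}x_1&=0.
\end{align*}
This contradicts Proposition \ref{nondegenerate}.
\end{proof}

\subsection{Finite covers of the line}
\label{line}

Let $Y$ be a smooth projective curve, not necessarily connected.
Let $t\colon Y\to \P^1$ be a finite morphism that is \'etale along $Z:=t^{-1}(0)$, and let $f$ be a morphism to $B$ from an open neighborhood of $Z$.
Suppose that $\sigma$ is an involution of the set $Z$ with $f\sigma=f$.
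Then $\sigma$ acts on
\[
V:=\bigoplus_{y\in Z}\cA_{f(y)}
\]
by permuting the summands.
Near $0$, the sheaf $t_*f^*\cA$ is pure with stalk $V$.
Let $e$ be its canonical projector at $0$.

\begin{prop}
\label{involution}
No rational number $\lambda>1$ is an eigenvalue of $e\sigma$.
\end{prop}
\begin{proof}
We set $d:=\lvert Z\rvert$.
Let $W\subset (B\times \A^1)^d$ be the open subscheme on which the $d$ coordinates in $\A^1$ are distinct.
The symmetric group acts freely on $W$, so the quotient $B'$ is a smooth variety.
The direct sum of the $d$ pullbacks of $\cA$ to $W$ descends to a pure sheaf $\cA'$ on $B'$.

Choose rational functions $u_1$ and $u_2$ on $Y$, regular along $Z$, such that $u_1$ is injective on $Z$ and $u_2=u_1\sigma$ on $Z$.
On a small open neighborhood $T$ of $0$, we obtain morphisms
\[
\varphi_i\colon T\to B',\qquad s\mapsto\{(f(y),u_i(y)):t(y)=s\}.
\]
They agree at $0$, and $\varphi_i^*\cA'\simeq t_*f^*\cA$ for $i=1,2$.
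The two resulting identifications of the stalk at $0$ with $V$ differ by $\sigma$.
Hence the two canonical projectors are $e_1=e$ and $e_2=\sigma e\sigma$.
Since $e_1e_2=(e\sigma)^2$, Proposition \ref{angle} for $(B',\cA')$ finishes the proof.
\end{proof}

\subsection{Arbitrary configurations}
\label{networks}

\begin{df}
A \emph{network in $B$} consists of the following data:
\begin{itemize}
\item a finite connected graph, whose oriented edges $\eps$ have an origin $o(\eps)$ and a reverse $\ol{\eps}$, where we allow $\ol{\eps}=\eps$,
\item a smooth connected curve $C_v$ with a morphism $f\colon C_v\to B$ for every vertex $v$,
\item distinct points $z_\eps\in C_{o(\eps)}$ with $f(z_\eps)=f(z_{\ol{\eps}})$,
\item positive rational numbers $c_\eps=c_{\ol{\eps}}$.
\end{itemize}
The curves need not be proper.
We set $I_v:=H^0(C_v,\cA)$ and $d_v:=\sum_{o(\eps)=v}c_\eps$.
For $x\in\bigoplus_vI_v$, we define
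\[
(Ax)_v:=\sum_{o(\eps)=v}c_\eps\, e_{z_\eps}\big(x_{o(\ol{\eps})}(z_{\ol{\eps}})\big),
\qquad
(\Delta x)_v:=d_vx_v-(Ax)_v.
\]
The operator $\Delta$ is the \emph{Laplacian} of the network.
A function on the vertices acts on $\bigoplus_v I_v$ by multiplication.
\end{df}

\begin{lem}
\label{uniform}
Assume that $d_v>0$ for all $v$.
If $Ax=\lambda dx$ for a rational number $\lambda>1$, then $x=0$.
\end{lem}
\begin{proof}
Choose a separable double cover $C_v'$ of the smooth compactification of $C_v$ that is \'etale over the points $z_\eps$ and ramified over some point of $C_v$.
We can take a Kummer cover if $p\neq 2$ and an Artin-Schreier cover if $p=2$.
Let $z_\eps'$ and $z_\eps''$ be the two points above $z_\eps$.

After multiplying all the $c_\eps$ by one integer, we may assume that they are integers divisible by $p$ and that $d_v$ is at least twice the genus of $C_v'$.
Then the divisor
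\[
\sum_{o(\eps)=v}\big(z_\eps'+(c_\eps-1)z_\eps''\big)
\]
is base point free, so it is the divisor of zeros of a rational function $g_v$ on $C_v'$.
The integer $m:=\prod_\eps(c_\eps-1)$ is prime to $p$.
Let $Y_v$ be the smooth projective curve obtained by adjoining $t$ with $t^m=g_v$ to the function field of $C_v'$.
It is totally ramified over the points $z_\eps'$, and in particular connected.
By Remark \ref{covers}(1), passing from $C_v$ to its preimage in $Y_v$ changes neither $I_v$ nor the canonical projectors.

Above a zero of $g_v$ of order $b$, the curve $Y_v$ has $b$ points, and $t$ is a uniformizer at each of them.
Hence $t\colon Y:=\coprod_vY_v\to\P^1$ is \'etale along $Z:=t^{-1}(0)$, and $Z$ consists of $c_\eps$ points above each $z_\eps$.
Choose an involution $\sigma$ of $Z$ that sends the points above $z_\eps$ to the points above $z_{\ol{\eps}}$.
We are now in the situation of \S \ref{line}, and the image of $e$ is $\bigoplus_vI_v$.
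By Remark \ref{covers}(2), the restriction of $e\sigma$ to this image is $d^{-1}A$.
Proposition \ref{involution} shows that $x=0$.
\end{proof}

\begin{thm}
\label{main}
Let $\Delta$ be the Laplacian of a network in $B$, and let $\mu$ be a nonzero function from the set of vertices to $\Q_{\geq 0}$.
Then $\Delta+\mu$ is bijective.
In particular, for every vertex $v$, the projection $\ker\Delta\to I_v$ is injective.
\end{thm}
\begin{proof}
We use Doob's transform from the theory of Markov chains.
Let $\Delta_0$ be the usual Laplacian of the weighted graph on $\Q$-valued functions.
The operator $\Delta_0+\mu$ is positive definite, so there is a unique function $h$ with $(\Delta_0+\mu)h=1$.
At a vertex $v$ where $h$ is minimal, we have $(\Delta_0h)_v\leq 0$ and hence $\mu_vh_v\geq 1$.
It follows that $h$ is positive.

Assume $(\Delta+\mu)x=0$, and set $x_v':=x_v/h_v$.
Consider the weights $c_\eps':=c_\eps h_{o(\eps)}h_{o(\ol{\eps})}$ with the associated $A'$ and $d'$.
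With $D_v:=h_v^2(d_v+\mu_v)$, we have
\[
A'x'=Dx',\qquad d_v'=D_v-h_v<D_v.
\]
Choose a rational number $\lambda>1$ such that $\lambda d_v'<D_v$ for all $v$.
At each vertex $v$, add an edge $\eps=\ol{\eps}$ at a new point of $C_v$ with the weight
\[
\gamma_v:=(D_v-\lambda d_v')/(\lambda-1)>0.
\]
For the new network, we have $A''=A'+\gamma$ and $d''=d'+\gamma$, so
\[
A''x'=(D+\gamma)x'=\lambda d''x'.
\]
By Lemma \ref{uniform}, $x'=0$.
This proves the first claim.

If $x\in \ker\Delta$ and $x_v=0$, then $(\Delta+\mu)x=0$ for the characteristic function $\mu$ of $v$.
Hence $x=0$.
\end{proof}

\begin{exm}
It is essential that the coefficients come from the ambient variety $B$.
Assume $\ell\neq 2$, and consider a cycle of two projective lines with $c_\eps=1$.
The rank one sheaf on this curve with holonomy $4$ around the cycle is lisse and punctually pure of weight $0$.
The same formulas define a Laplacian, and for constant $\mu$ we have
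\[
\det(\Delta+\mu)=(2+\mu)^2-(1+4)(1+1/4).
\]
This vanishes for $\mu=1/2$.
\end{exm}

\section{Weights and monodromy}

In \S \ref{log}, we express the monodromy operator of a log curve in terms of a Laplacian and apply Theorem \ref{main}.
In \S \ref{padic}, we deduce the results over $p$-adic fields.

\subsection{Log curves}
\label{log}

Throughout this subsection, $B$ is a smooth connected variety and $\cA$ is a pure sheaf of weight $w$ on $B$.
Let $C$ be a proper vertical saturated log smooth curve over the standard log point of $k$.
We assume that $\ul{C}$ is connected and has smooth components $C_v$, and we fix a morphism $\ul{C}\to B$.
We descend all these data to a finite field in order to speak of weights.

The log curve $C$ is the special fiber of a semistable curve over $k[[\pi]]$, with an \'etale local equation $xy=\pi^{l_z}$ at each node $z$, see \cite{FKato}.
The morphism to $B$ need not extend to this curve.
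Let $H^i_{\log}(C,\cA)$ be the Kummer \'etale cohomology of the base change of $C$ to a log geometric point.
By \cite{Nakayama} and the projection formula, we have
\[
H^i_{\log}(C,\cA)\simeq H^i(\ul{C},\cA\otimes R\Psi\Ql).
\]

Orient the dual graph of $\ul{C}$, and set $V:=\bigoplus_z\cA_z$, where $z$ runs over the nodes.
Let $\partial\colon \bigoplus_vI_v\to V$ be the difference of the values on the two branches.
Let $\partial^*\colon V\to\bigoplus_vI_v$ be the sum of the canonical projectors with the same signs.
The vanishing cycles and the normalization of $\ul{C}$ give exact sequences
\begin{gather*}
0\to H^1(\ul{C},\cA)\to H^1_{\log}(C,\cA)\to V(-1)\xrightarrow{\partial^*}\bigoplus_vI_v(-1)\to H^2_{\log}(C,\cA)\to 0,
\\
0\to H^0(\ul{C},\cA)\to\bigoplus_vI_v\xrightarrow{\partial}V\to H^1(\ul{C},\cA)\to\bigoplus_vH^1(C_v,\cA)\to 0.
\end{gather*}
Since $H^1(C_v,\cA)$ is pure of weight $w+1$, the space $H^1_{\log}(C,\cA)$ has weights $w$, $w+1$, and $w+2$, with
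\[
\gr_{w+2}=(\ker\partial^*)(-1),\qquad \gr_w=\coker\partial.
\]
Let $l$ be the endomorphism of $V$ that multiplies $\cA_z$ by $l_z$.
By the Picard-Lefschetz formula \cite[Expos\'e XV]{SGA7}, the monodromy operator induces, up to sign, the composition
\begin{equation}
\label{N}
\ol{N}\colon \ker\partial^*\hookrightarrow V\xrightarrow{\ l\ }V\to\coker\partial,
\end{equation}
see also \cite{Illusie}.
The weight-monodromy conjecture for $H^1_{\log}(C,\cA)$ asserts that $\ol{N}$ is bijective.

\begin{thm}
\label{logcurve}
For every component $C_v$ of $\ul{C}$, we have
\begin{align*}
\dim\ker\ol{N}&\leq h^0(C_v,\cA)-h^0(\ul{C},\cA),
\\
\dim\coker\ol{N}&\leq h^0(C_v,\cA)-h^0(\ul{C},\cA^\vee).
\end{align*}
Both bounds are at most $h^0(C_v,\cA)-h^0(B,\cA)$.
In particular, if $H^0(B,\cA)\to H^0(C_v,\cA)$ is bijective for one $v$, then $H^1_{\log}(C,\cA)$ satisfies the weight-monodromy conjecture.
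\end{thm}
\begin{proof}
The components and nodes of $\ul{C}$ form a network in $B$ with the weights $1/l_z$.
Its Laplacian is $\Delta=\partial^*l^{-1}\partial$.
By \eqref{N}, the map $l^{-1}\partial$ identifies $\ker\Delta/\ker\partial$ with $\ker\ol{N}$.
Hence
\[
\dim\ker\ol{N}=\dim\ker\Delta-h^0(\ul{C},\cA).
\]
The map $\partial^*$ is the transpose of the map $\partial$ for $\cA^\vee$, so its cokernel has dimension $h^0(\ul{C},\cA^\vee)$.
Comparing the dimensions of the source and the target of $\ol{N}$, we obtain
\[
\dim\coker\ol{N}=\dim\ker\Delta-h^0(\ul{C},\cA^\vee).
\]
Theorem \ref{main} gives $\dim\ker\Delta\leq h^0(C_v,\cA)$, which proves the two inequalities.
Finally, $\cA$ is semisimple on $B$, so $h^0(B,\cA)=h^0(B,\cA^\vee)$.
This number is at most $h^0(\ul{C},\cA)$ and at most $h^0(\ul{C},\cA^\vee)$.
\end{proof}

\begin{cor}
\label{total}
Let $g\colon \cY\to B$ be a smooth projective morphism.
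Assume that for every $j$, there is a component $C_v$ with $h^0(C_v,R^jg_*\Ql)=h^0(B,R^jg_*\Ql)$.
Then the log smooth scheme $C\times_B\cY$ satisfies the weight-monodromy conjecture in every degree.
\end{cor}
\begin{proof}
By hard Lefschetz and Deligne's criterion \cite{Del68}, $Rg_*\Ql$ is the sum of its shifted cohomology sheaves.
By base change, the log cohomology of $C\times_B\cY$ in degree $n$ is the sum of the spaces $H^i_{\log}(C,R^{n-i}g_*\Ql)$.
For $i=0,2$, these are pure of weight $n$ by the above exact sequences.
For $i=1$, apply Theorem \ref{logcurve}.
\end{proof}

\begin{exm}
Assume that $B$ is projective and that one component of $\ul{C}$ maps isomorphically onto a general complete intersection curve in $B$.
The fundamental group of this component surjects onto $\pi_1(B)$.
Hence Theorem \ref{logcurve} gives the conjecture for every pure sheaf on $B$, and Corollary \ref{total} applies to every smooth projective family over $B$.
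The other components, the dual graph, and the integers $l_z$ are arbitrary.
\end{exm}

\begin{rmk}
\label{remaining}
By the proof of Theorem \ref{logcurve}, the conjecture for $H^1_{\log}(C,\cA)$ is equivalent to the equality $\ker\Delta=\ker\partial$ for both $\cA$ and $\cA^\vee$.
Our method does not prove this equality when every component has extra invariants.
It corresponds to the eigenvalue $\lambda=1$ in Proposition \ref{angle}, which tensor powers do not amplify.
\end{rmk}

\subsection{Curves over $p$-adic fields}
\label{padic}

Throughout this subsection, $K$ is a finite extension of $\Q_p$, and $\cB$ is a smooth quasi-projective $\mathcal{O}_K$-scheme with connected geometric special fiber $B$.
Let $\cA$ be a lisse $\Ql$-sheaf of rank $r$ on $\cB$ that is punctually pure of weight $w$ on the special fiber.
Let $X$ be a smooth projective geometrically connected curve over $K$ with a morphism $X\to\cB$ that extends to some proper flat model of $X$.
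The last condition is automatic if $\cB$ is projective.

After a finite extension of $K$, this model is dominated by a semistable model whose special fiber has smooth components, see \cite{Liu}.
Let $C$ be its geometric special fiber with the natural log structure.
Proper base change gives
\[
H^1(X_{\ol{K}},\cA)\simeq H^1_{\log}(C,\cA),
\]
compatibly with weights and monodromy.
Hence Theorem \ref{logcurve} yields the following result.

\begin{thm}
\label{padiccurve}
The kernel and the cokernel of
\[
N\colon \gr_{w+2}H^1(X_{\ol{K}},\cA)(1)\to\gr_wH^1(X_{\ol{K}},\cA)
\]
have dimension at most $r$.
They vanish if $h^0(C_v,\cA)=h^0(B,\cA)$ for one component $C_v$ of $\ul{C}$.
\end{thm}

The bound is independent of $X$, so we can apply it to all the covers of $X$ at once.
Let $\rho$ be an irreducible Artin representation of the function field of $X_{\ol{K}}$, i.e., a continuous irreducible $\Ql$-representation of its absolute Galois group with finite image.
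Let $\cL_\rho$ be the associated middle extension sheaf on $X_{\ol{K}}$.
An open subgroup of $\mathrm{Gal}(\ol{K}/K)$ acts on
\[
H_\rho:=H^1(X_{\ol{K}},\cL_\rho\otimes\cA),
\]
and this action is well defined up to shrinking the subgroup.
Thus the weight-monodromy conjecture makes sense for $H_\rho$.

\begin{cor}
\label{twists}
Let $\mathcal{E}$ be the set of isomorphism classes of those $\rho$ for which $H_\rho$ does not satisfy the weight-monodromy conjecture.
Then
\[
\sum_{\rho\in\mathcal{E}}\dim\rho\leq 2r.
\]
In particular, $\mathcal{E}$ has at most $2r$ elements, and the conjecture holds for $H_\rho$ whenever $\dim\rho>2r$.
\end{cor}
\begin{proof}
Consider finitely many elements of $\mathcal{E}$.
They factor through the group $G$ of a connected Galois cover $X'\to X_{\ol{K}}$, possibly ramified.
After enlarging $K$, we may assume that this cover and the action of $G$ are defined over $K$.
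The direct image of $\Ql$ along the cover is $\bigoplus_\rho\cL_\rho^{\oplus\dim\rho}$, where $\rho$ runs over the irreducible representations of $G$.
Hence
\[
H^1(X',\cA)\simeq\bigoplus_\rho H_\rho^{\oplus\dim\rho}.
\]
Each $\rho\in\mathcal{E}$ in this sum contributes at least $\dim\rho$ to the sum of the dimensions of the kernel and the cokernel of $N$ on the graded pieces.
By Theorem \ref{padiccurve} for $X'$, this sum is at most $2r$.
\end{proof}

\end{document}
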